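\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\mult}{mult}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}

\title[A Short Proof of the Hypergraph Joints Theorem]{Sharing Polynomials Among Points: \linebreak A Short Proof of the Hypergraph Joints Theorem}
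\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The joints theorem bounds the number of points at which $d$ lines from a given family in $\FF^d$ meet in independent directions.
Chao and Yu extended it to flats that meet in the pattern of an arbitrary hypergraph.
Their proof rests on the method of Tidor, Yu and Zhao, which builds a system of vanishing conditions on every flat and balances all these systems at once by a perturbation argument.

In this paper, we give a short self-contained proof of the hypergraph joints theorem over every field, with multiplicities and with the same constant.
The idea is to share out the polynomials of bounded degree among the joints before looking at any flat.
A parameter count shows that every joint can be given its fair share, and a triangularity argument shows that the projections of the shares fit on every flat.
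The argument also extends the theorem from flats to varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Subgraph counts and the joints problem}
How many triangles can be made from $n$ edges?
Given $n$ lines in $\RR^3$, how many points can lie on three non-coplanar ones?
Such points are called \emph{joints}, and the second question contains the first: if the vertices of a graph are replaced by generic planes, then edges become lines and triangles become joints.
Both answers have order $n^{3/2}$.
For triangles this is part of the Kruskal--Katona theorem.
For joints, the question was raised in \cite{CEG92} and settled by Guth and Katz \cite{GK10} with Dvir's polynomial method \cite{Dvir09}.

The joints theorem has since been extended to all dimensions by Kaplan, Sharir and Shustin \cite{KSS10} and by Quilodr\'an \cite{Qui10}, and to several families of lines with multiplicities by Zhang \cite{Zha20}.
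Yu and Zhao \cite{YZ23} found the optimal constant for lines.
Flats of higher dimension are harder, because a polynomial can vanish at arbitrarily many points of a plane without vanishing on the plane.
This obstacle was overcome by Tidor, Yu and Zhao \cite{TYZ22}.

On the combinatorial side, Friedgut and Kahn \cite{FK98} replaced the triangle with an arbitrary hypergraph, and Bollob\'as and Eccles \cite{BE15} proposed a ``partial shadow'' form of the Kruskal--Katona theorem.
Chao and Yu proved the latter using joints \cite{CY23}.
They then introduced hypergraph joints \cite{CY24}, which bring the two directions together.
Our purpose is to give a simpler proof of their theorem.

\subsection{Hypergraph joints}
The following setting from \cite{CY24} is used throughout.
Let $\FF$ be any field, and let $1\leq k_1,\dots,k_r\leq d-1$ be integers.
Let $\cH=([d],E,c)$ be a multi-hypergraph with an edge coloring $c:E\to[r]$, in which the edges of color $i$ form a non-empty simple $(d-k_i)$-uniform hypergraph.
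Let $w:E\to\RR_{\geq0}$ be a weight that \emph{covers} $\cH$, meaning that $\sum_{e\ni j}w(e)\geq1$ for all $j\in[d]$.
Put
\[
\abs{w}=\sum_{e\in E}w(e),\qquad \bar w_i=\sum_{c(e)=i}w(e),\qquad
C_{\cH,w}=d!^{\abs w-1}\prod_{i=1}^r k_i!^{-\bar w_i}\prod_{c(e)=i}\left(\frac{w(e)}{\bar w_i}\right)^{w(e)}.
\]
Note that $\abs w\geq1$.
Factors with exponent $0$ are read as $1$, and colors with $\bar w_i=0$ are left out of sums over $i$.

\begin{definition}
A \emph{chart at $p\in\FF^d$} is a system $x=(x_1,\dots,x_d)$ of affine coordinates on $\FF^d$ with origin $p$.
For $e\subseteq[d]$, let $Z_x(e)$ be the flat on which $x_j=0$ for all $j\in e$.
Flats $(F_e)_{e\in E}$ \emph{form an $\cH$-joint at $p$} if some chart $x$ at $p$ satisfies $F_e=Z_x(e)$ for all $e\in E$.

Given finite multi-sets $\cF_i$ of $k_i$-flats for $i\in[r]$, let $\cT_p$ consist of the tuples $(F_e)_{e\in E}$ with $F_e\in\cF_{c(e)}$ that form an $\cH$-joint at $p$.
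Repeated members of $\cF_i$ count as different objects.
The set of \emph{$\cH$-joints} is $\cJ=\{p\mid\cT_p\neq\emptyset\}$.
\end{definition}

The chart is the inverse of the witnessing affine map in \cite{CY24}.
Since every vertex lies in an edge, the flats of a tuple in $\cT_p$ have only $p$ in common, so $\cJ$ is finite.

\begin{example}
If $E$ consists of all $(d-1)$-subsets of $[d]$, then the flats $Z_x(e)$ are the coordinate axes, and we get the usual joints of lines.
If $d=6$ and the edges are the complements of $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$, then we get the points lying on three planes that together span $\FF^6$.
\end{example}

\begin{theorem}[Simple $\cH$-joints, Chao--Yu \cite{CY24}]\label{thm:simple}
In the setting above,
\[\abs{\cJ}\leq C_{\cH,w}\prod_{i=1}^r\abs{\cF_i}^{\bar w_i}.\]
\end{theorem}

The full theorem gives more weight to joints that are formed in many ways.
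We write $H$ for Shannon entropy, and all logarithms are to base $2$.

\begin{definition}
For each color $i$ with $\bar w_i>0$, let $e_i$ be a random edge of that color with $\PP(e_i=e)=w(e)/\bar w_i$, independent of all other random choices.
The \emph{multiplicity} $\eta(p)$ of $p\in\cJ$ is given by
\[\log\eta(p)=\max\sum_{i}\bar w_i\bigl(H(F_{e_i})-H(e_i)\bigr),\]
where the maximum is over all distributions of a random tuple $(F_e)_{e\in E}\in\cT_p$.
\end{definition}

\begin{theorem}[$\cH$-joints with multiplicities, Chao--Yu \cite{CY24}]\label{thm:mult}
In the setting above,
\[\sum_{p\in\cJ}\eta(p)\leq C_{\cH,w}\prod_{i=1}^r\abs{\cF_i}^{\bar w_i}.\]
If $\sum_{e\ni j}w(e)=1$ for all $j\in[d]$, then the constant cannot be lowered, as is shown by examples over any infinite field.
\end{theorem}

\subsection{Proof strategy}
As in \cite{CY24}, both theorems come from an entropy inequality, which we also reprove.

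\begin{theorem}[Geometric Shearer's inequality, Chao--Yu \cite{CY24}]\label{thm:entropy}
For a random joint $p\in\cJ$ and a random tuple $(F_e)_{e\in E}\in\cT_p$ with any joint distribution,
\[H(p)+\sum_i\bar w_i\bigl(H(F_{e_i}\mid p)-H(e_i)\bigr)\leq\sum_i\bar w_iH(F_{e_i})+\log C_{\cH,w}.\]
\end{theorem}

The proof in \cite{CY24}, which is the only earlier one known to us, works from the flats up.
Each joint receives an integer called its handicap.
On each flat, the handicaps determine a priority order, and from it a basis of derivative conditions.
The handicaps are then tuned until certain minima of products of the numbers of conditions nearly agree at all joints.
This takes four lemmas from \cite{TYZ22}, among them a Lipschitz estimate, followed by a reduction to connected configurations, a lexicographic perturbation argument and a passage to a subsequence.
Finally, a vanishing lemma combines the conditions from different flats.

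We keep the handicaps, but work from the ambient space down.
A polynomial belongs to a point if its order of vanishing minus the handicap is smallest there.
The \emph{share} of a point is the set of lowest monomials of the polynomials that belong to it.
There are two steps.
\begin{enumerate}
\item Every polynomial belongs to some point, so the shares cannot all be small. Raising the handicaps greedily then makes all of them large (Lemma~\ref{lem:large}). No flat appears in this step.
\item For any handicap and any flat, the projections of the shares to the flat index linearly independent polynomials on it, so their total size is bounded (Lemma~\ref{lem:fit}).
\end{enumerate}
The Loomis--Whitney inequality links the two.
Since nothing has to be balanced on the flats, we need no vanishing conditions on them, no continuity estimate, no connectivity and no subsequences.
We also take no derivatives, so the characteristic plays no role.

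Several ingredients come from earlier work.
Handicaps are due to Yu and Zhao \cite{YZ23} and Tidor, Yu and Zhao \cite{TYZ22}.
The comparison of vanishing orders in the second step is the one behind the vanishing lemmas of \cite{TYZ22,CY24}, and linear factors are also used to shift vanishing orders in \cite{TYZ22}.
The application of Loomis--Whitney to sets of exponents, and the deductions in Section~\ref{section:keyineq}, follow \cite{CY24}.
With zero handicap, the shares are close to the sets that define Trusiani's multipoint Okounkov bodies \cite{Tru18}.
The greedy choice is modeled on the Oliker--Prussner and auction algorithms of optimal transport; see \cite{MT20}.

\subsection*{Paper organization}
Section~\ref{section:tool} contains two standard inequalities.
Section~\ref{section:keyineq} reduces the three theorems to a key inequality, which is proved in Section~\ref{section:poly}.
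The last two sections are not needed for this proof.
They derive the partial shadow phenomenon and extend the theorem to varieties.

\section{Toolbox}\label{section:tool}
We use the chain rule for entropy, the fact that conditioning does not increase entropy, and the bound $H(X)\leq\log\abs S$ for $X$ with values in $S$.
The last of these has a weighted form.

\begin{lemma}\label{lem:jensen}
If $X$ takes values in a finite set $S$ and $a:S\to\RR_{>0}$, then
\[H(X)+\EE\log a(X)\leq\log\sum_{s\in S}a(s).\]
\end{lemma}
\begin{proof}
The left side is $\EE\log(a(X)/\mu(X))$, where $\mu$ is the law of $X$. Apply Jensen's inequality.
\end{proof}

For $e\subseteq[d]$, let $\pi_e$ be the projection that \emph{deletes} the coordinates indexed by $e$.
We need the Loomis--Whitney inequality \cite{LW49} in terms of densities, and include the usual entropy proof.

\begin{lemma}[Loomis--Whitney]\label{lem:LW}
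Every non-empty $G\subseteq\{0,\dots,n\}^d$ satisfies
\[\prod_{e\in E}\left(\frac{\abs{\pi_e(G)}}{(n+1)^{d-\abs e}}\right)^{w(e)}\geq\left(\frac{\abs G}{(n+1)^d}\right)^{\abs w-1}.\]
\end{lemma}
\begin{proof}
Let $X$ be uniform on $G$, and put $D_j=\log(n+1)-H(X_j\mid X_1,\dots,X_{j-1})\geq0$.
Expanding $H(X)=\log\abs G$ and $H(\pi_e(X))\leq\log\abs{\pi_e(G)}$ by the chain rule gives
\[\log\frac{(n+1)^d}{\abs G}=\sum_{j=1}^dD_j\qquad\text{and}\qquad\log\frac{(n+1)^{d-\abs e}}{\abs{\pi_e(G)}}\leq\sum_{j\notin e}D_j.\]
Sum the inequalities with weights $w(e)$. The coefficient of $D_j$ is $\sum_{e\not\ni j}w(e)\leq\abs w-1$.
\end{proof}

\section{Key inequality}\label{section:keyineq}
The following is a variant of \cite[Theorem 3.1]{CY24}.
Like Tang's factorisation theorem for multijoints \cite{Tang22}, it starts from a weighted point set and treats all flats at once.

\begin{theorem}\label{thm:key}
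Let $P\subseteq\FF^d$ be finite, let $\mu:P\to\RR_{>0}$ have sum $1$, and let $\varepsilon>0$.
There are positive reals $b_{p,F}$, one for each $p\in P$ and each flat $F\ni p$, with the following properties.
\begin{enumerate}
\item If $(F_e)_{e\in E}$ form an $\cH$-joint at $p\in P$, then
\[\prod_{e\in E}b_{p,F_e}^{w(e)}\geq\left(\frac{\mu(p)}{d!}\right)^{\abs w-1}.\]
\item If $F$ is a $k$-flat, then
\[\sum_{p\in P\cap F}b_{p,F}\leq\frac{1+\varepsilon}{k!}.\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:entropy} assuming Theorem~\ref{thm:key}]
Let $\mu$ be the law of $p$ and let $P$ be its support.
Taking logarithms and expectations in (1) gives
\[\sum_i\bar w_i\,\EE\log b_{p,F_{e_i}}\geq-(\abs w-1)\bigl(H(p)+\log d!\bigr).\]
Lemma~\ref{lem:jensen}, applied to $p$ conditioned on each value of $F_{e_i}$, turns (2) into
\[H(p\mid F_{e_i})+\EE\log b_{p,F_{e_i}}\leq\log(1+\varepsilon)-\log k_i!.\]
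We eliminate the terms involving $b$ and then let $\varepsilon\to0$, to get
\[\sum_i\bar w_i\bigl(H(p\mid F_{e_i})+\log k_i!\bigr)\leq(\abs w-1)\bigl(H(p)+\log d!\bigr).\]
This is the required inequality, because $H(p\mid F_{e_i})=H(p)+H(F_{e_i}\mid p)-H(F_{e_i})$ and
\begin{equation}\label{eq:C}
\log C_{\cH,w}=(\abs w-1)\log d!-\sum_i\bar w_i\bigl(\log k_i!+H(e_i)\bigr).
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:simple} and~\ref{thm:mult} assuming Theorem~\ref{thm:entropy}]
We may assume that $\cJ\neq\emptyset$.
Sample $p$ with probability proportional to $\eta(p)$, and then sample the tuple from a distribution attaining $\eta(p)$.
The left side in Theorem~\ref{thm:entropy} equals $H(p)+\EE\log\eta(p)=\log\sum_{q\in\cJ}\eta(q)$.
As $H(F_{e_i})\leq\log\abs{\cF_i}$, the bound in Theorem~\ref{thm:mult} follows.
In a fixed tuple, distinct edges of one color have distinct flats, so $H(F_{e_i})=H(e_i)$.
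Hence $\eta\geq1$, which gives Theorem~\ref{thm:simple}.

For sharpness, take $m$ hyperplanes in general position, and let $\cF_i$ consist of their $(d-k_i)$-wise intersections.
At a point $p$ where $d$ of them meet, number these $d$ hyperplanes uniformly at random, and let $F_e$ be the intersection of those numbered by $e$.
This tuple lies in $\cT_p$, and $F_{e_i}$ is uniform on $\binom d{k_i}$ flats.
Therefore
\[\frac{\sum_p\eta(p)}{\prod_i\abs{\cF_i}^{\bar w_i}}\geq\binom md\prod_i\left(2^{-H(e_i)}\binom d{k_i}\bigg/\binom m{d-k_i}\right)^{\bar w_i}.\]
If $\sum_{e\ni j}w(e)=1$ for all $j$, then $\sum_i\bar w_i(d-k_i)=d$.
The powers of $m$ then cancel, and by \eqref{eq:C} the right side tends to $C_{\cH,w}$ as $m\to\infty$.
\end{proof}

\section{Proof of the key inequality}\label{section:poly}
Fix $P$ and $\mu$ as in Theorem~\ref{thm:key}, and fix a positive integer $n$.

\subsection{Lowest monomials and shares}
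Order monomials by total degree, breaking ties lexicographically.
For a non-zero polynomial $f$ and a chart $x$ at $p$, let $\nu_x(f)$ be the exponent vector of the lowest monomial of $f$ when it is written in the coordinates $x$.
The sum $\abs{\nu_x(f)}$ of its entries is the order of vanishing $\mult(f,p)$, which does not depend on the chart.
We use the same notation for polynomials on a flat.

\begin{definition}
A \emph{handicap} is a vector $\alpha\in\ZZ^P$.
A non-zero polynomial $f$ on $\FF^d$ of degree at most $n$ \emph{belongs to $p\in P$ under $\alpha$} if
\[\mult(f,p)-\alpha_p\leq\mult(f,q)-\alpha_q\qquad\text{for all }q\in P.\]
For a chart $x$ at $p$, the \emph{share} of $p$ in that chart is
\[G_x(\alpha)=\{\nu_x(f)\mid f\text{ belongs to $p$ under }\alpha\}\subseteq\{0,\dots,n\}^d.\]
\end{definition}

Ties are allowed, so a polynomial may belong to several points.
We write $\alpha+\one_p$ for the handicap obtained by raising $\alpha_p$ by $1$.

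\subsection{Making every share large}

\begin{lemma}\label{lem:large}
There is a handicap $\alpha$ such that for every $p\in P$ and every chart $x$ at $p$,
\[\abs{G_x(\alpha+\one_p)}\geq\mu(p)\binom{n+d}d.\]
\end{lemma}
\begin{proof}
Call $p$ \emph{poor} under $\alpha$ if $\abs{G_x(\alpha)}<\mu(p)\binom{n+d}d$ for some chart $x$ at $p$.
By definition, raising $\alpha_p$ can only enlarge the shares of $p$ and shrink those of the other points.
Also, if $\alpha_p<\alpha_q-n$ for some $q$, then nothing belongs to $p$, so $p$ is poor.

Under no handicap are all points poor.
Otherwise, choose a chart $x$ at each point that shows it to be poor, and ask that the coefficient of $x^\gamma$ in $f$ vanish for each chosen $x$ and each $\gamma\in G_x(\alpha)$.
These are fewer than $\binom{n+d}d$ linear conditions, so they have a non-zero solution $f$ of degree at most $n$.
But $f$ belongs to some point, and there we have asked that its lowest coefficient vanish, which is absurd.

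Fix $o\in P$, and consider the handicaps with $\alpha_o=0$ under which every $p\neq o$ is poor.
One of them is given by $\alpha_p=-n-1$ for all $p\neq o$.
Under each of them $o$ is not poor, so all entries are at most $n$.
We may therefore choose one, $\alpha$, with the largest sum.
For $p\neq o$, the points other than $o$ and $p$ remain poor under $\alpha+\one_p$, so by maximality $p$ is not poor under $\alpha+\one_p$.
Finally, $o$ is not poor under $\alpha$, and hence not under $\alpha+\one_o$.
\end{proof}

\subsection{Fitting the shares on a flat}

\begin{lemma}\label{lem:fit}
Let $\alpha$ be any handicap and let $F$ be a $k$-flat.
For each $p\in P\cap F$, choose a chart $x$ at $p$ and a set $e\subseteq[d]$ with $Z_x(e)=F$, and put $B_p=\pi_e(G_x(\alpha+\one_p))$.
Then
\[\sum_{p\in P\cap F}\abs{B_p}\leq\binom{n+2\abs P+k}k.\]
\end{lemma}
\begin{proof}
It suffices to find linearly independent polynomials $g_{p,\beta}$ on $F$ of degree at most $n+2\abs P$, one for each $p\in P\cap F$ and $\beta\in B_p$.

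Split the chart chosen at $p$ into $y=(x_j)_{j\notin e}$ and $z=(x_j)_{j\in e}$, so that $F=\{z=0\}$ and $y$ gives coordinates on $F$.
As $\beta\in B_p$, some $f$ belonging to $p$ under $\alpha+\one_p$ has a lowest monomial of the form $y^\beta z^\delta$.
Write $f=\sum_\tau f_\tau(y)z^\tau$, and regard $g=f_\delta$ as a polynomial on $F$.
Then $\nu_y(g)=\beta$.
Moving the origin to another point $q\in P\cap F$ translates $y$ and leaves $z$ unchanged, so $\mult(f,q)\leq\mult(g,q)+\abs\delta$.
Hence
\[\mult(g,q)-\alpha_q\geq\mult(f,q)-\alpha_q-\abs\delta\geq\mult(f,p)-(\alpha_p+1)-\abs\delta=\abs\beta-\alpha_p-1.\]
For each such $q$, take an affine function $\ell_q$ on $F$ with $\ell_q(q)=0$ and $\ell_q(p)=1$, and set $g_{p,\beta}=g\prod_q\ell_q^2$.
This has degree at most $n+2\abs P$, and
\begin{equation}\label{eq:triangular}
\nu_y(g_{p,\beta})=\beta,\qquad\mult(g_{p,\beta},q)-\alpha_q>\abs\beta-\alpha_p\quad\text{for all }q\in(P\cap F)\setminus\{p\}.
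\end{equation}

Now consider a non-trivial linear combination of these polynomials.
Among the pairs with non-zero coefficient, choose $(p,\beta)$ to minimize $\abs\beta-\alpha_p$, with $\beta$ lowest for this $p$.
Expand every term in the coordinates $y$ at $p$.
By \eqref{eq:triangular}, the monomial $y^\beta$ occurs in $g_{p,\beta}$, but in no other term $g_{p,\beta'}$.
Nor does it occur in a term $g_{q,\beta'}$ with $q\neq p$, since
\[\mult(g_{q,\beta'},p)>\abs{\beta'}-\alpha_q+\alpha_p\geq\abs\beta.\]
So the combination is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $\alpha$ from Lemma~\ref{lem:large}.
For a $k$-flat $F$ through $p\in P$, let
\[b_{p,F}=\max\frac{\abs{\pi_e(G_x(\alpha+\one_p))}}{(n+1)^k}>0,\]
where the maximum is over all charts $x$ at $p$ and all $e\subseteq[d]$ with $Z_x(e)=F$.
If $(F_e)_{e\in E}$ form an $\cH$-joint at $p$ in the chart $x$, apply Lemma~\ref{lem:LW} to $G=G_x(\alpha+\one_p)$.
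As $\abs G\geq\mu(p)\binom{n+d}d\geq\mu(p)(n+1)^d/d!$, this gives (1).
By Lemma~\ref{lem:fit}, the sum in (2) is at most $\binom{n+2\abs P+k}k/(n+1)^k$.
For $n$ large in terms of $d$, $\abs P$ and $\varepsilon$, this is at most $(1+\varepsilon)/k!$.
\end{proof}

Theorems~\ref{thm:simple}, \ref{thm:mult} and~\ref{thm:entropy} are now proved.

\section{Application to partial shadows}
For completeness, we derive the main combinatorial consequence in \cite{CY24}.
The reduction is the one given there, with an explicit configuration in place of a generic projection.
Let $\rho^*(\cH)$ be the least value of $\abs w$ over covering weights.
The \emph{cone} $\cC_t(\cH)$ is obtained by adding the same $t$ new vertices to every edge of $\cH$.

\begin{theorem}[The partial shadow phenomenon, Chao--Yu \cite{CY24}]
Let $\cH$ be a simple hypergraph on $[d]$ without isolated vertices, and let $t\geq0$.
In a hypergraph with $m$ edges, the number of $(d+t)$-sets of vertices containing a copy of $\cC_t(\cH)$ is $O_\cH(m^{\rho^*(\cH)})$, uniformly in $t$.
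\end{theorem}
\begin{proof}
If $[d]$ is an edge of $\cH$, then $\rho^*(\cH)=1$ and each counted set is an edge.
So assume that all edges have between $1$ and $d-1$ vertices, give each its own color, and choose $w$ with $\abs w=\rho^*(\cH)$.

Name the vertices of the host hypergraph by distinct powers of $2$.
We work in the $d$-dimensional affine space $X$ of elements of $\RR[T]/(T^{d+1})$ with constant term $1$.
A vertex set $S$ gives a unit $Q_S=\prod_{v\in S}(1+vT)\in X$, whose linear coefficient determines $S$.
For each color $i$, let $\cF_i$ consist of the $k_i$-flats
\[F_S=\{Q_Sg\mid g(0)=1,\ \deg g\leq k_i\},\]
where $S$ runs over the host edges of size $d+t-k_i$.

Consider a copy of $\cC_t(\cH)$ on $A=\{v_1,\dots,v_d\}\cup B$, in which $v_j$ plays the role of $j$.
Each $u\in X$ is uniquely $Q_Bh$ with $h(0)=1$ and $\deg h\leq d$.
By interpolation, $x_j(u)=h(-1/v_j)$ defines a chart at $Q_A$.
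In this chart, $Z_x(e)=F_{B\cup\{v_j\mid j\in e\}}$ for each $e\in E$.
Thus distinct counted sets $A$ give distinct $\cH$-joints $Q_A$, and Theorem~\ref{thm:simple} bounds their number by $C_{\cH,w}m^{\rho^*(\cH)}$.
\end{proof}

\section{Generalizing to varieties}
The shares were chosen without reference to flats, so the same shares serve for varieties.
Let $\FF$ be algebraically closed.
For each $i$, let $\cV_i$ be a finite multi-set of irreducible $k_i$-dimensional varieties in $\FF^d$, and let $\deg\cV_i$ be the sum of their degrees.
Say that $(V_e)_{e\in E}$ form an $\cH$-joint at $p$ if $p$ is a smooth point of each $V_e$ and the tangent flats $(T_pV_e)_{e\in E}$ form an $\cH$-joint at $p$.
Define $\cJ$ and $\eta$ as before, using tuples with $V_e\in\cV_{c(e)}$.
A joint is an isolated point of $\bigcap_eV_e$, so $\cJ$ is again finite.

\begin{theorem}
In this setting,
\[\abs\cJ\leq\sum_{p\in\cJ}\eta(p)\leq C_{\cH,w}\prod_{i=1}^r(\deg\cV_i)^{\bar w_i}.\]
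\end{theorem}

When the complements of the edges partition $[d]$ and $w\equiv1/(\abs E-1)$, the bound on $\abs\cJ$ is that of \cite{TYZ22}, with the same constant.

\begin{proof}
We repeat the proof of Lemma~\ref{lem:fit} with a $k$-dimensional variety $V$ in place of $F$, using the points of $P$ that are smooth points of $V$ and charts with $Z_x(e)=T_pV$.
Now $y$ is a system of local parameters of $V$ at $p$, and $\nu_y$ and orders of vanishing on $V$ are read from power series expansions.
Only the choice of $g$ changes.
Let $h(y,z)$ be the coefficient of $u^\delta$ in $f(y,z+u)$, and put $g=h|_V$.
At every smooth point $q$ of $V$,
\[\mult(g,q)\geq\mult(h,q)\geq\mult(f,q)-\abs\delta.\]
Taking $q=p$ shows that all terms of $h$ have degree at least $\abs\beta$.
On $V$, the coordinates $z$ vanish to order at least $2$ at $p$.
So $g$ differs from $h(y,0)=f_\delta(y)$ by terms of order greater than $\abs\beta$, and $\nu_y(g)=\beta$.

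As before, it follows that $\sum_p\abs{B_p}$ is at most the dimension of the space of restrictions to $V$ of polynomials of degree at most $n+2\abs P$.
By the Hilbert polynomial description of degree \cite[Section I.7]{Har77}, this dimension is $(\deg V+o(1))n^k/k!$.
For large $n$, the numbers constructed in the proof of Theorem~\ref{thm:key} therefore satisfy
\[\sum_pb_{p,T_pV}\leq\frac{(1+\varepsilon)\deg V}{k_i!}\qquad\text{for all }i\text{ and all }V\in\cV_i,\]
where $p$ runs over the smooth points of $V$ in $P$.
The deductions of Section~\ref{section:keyineq} now apply with $b_{p,T_pV}$ in place of $b_{p,F}$.
On the right side of Theorem~\ref{thm:entropy}, the term $H(F_{e_i})$ becomes $H(V_{e_i})+\EE\log\deg V_{e_i}$, which is at most $\log\deg\cV_i$ by Lemma~\ref{lem:jensen}.
\end{proof}

\end{document}
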